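\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title{Lax Integrable Nonautonomous Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all Lax integrable nonlinear Schr\"odinger equations (NLSE) that are phase invariant and linear in the first derivatives, with arbitrary dependence on $x$, $t$ and $|q|^2$. The size and the order of the Lax pair are not restricted. There are four normal forms. Two are autonomous, and the other two cannot be transformed into them. One of the latter is in general not equivalent to any autonomous evolution system.
\end{abstract}

\section{Introduction}

In \cite{gk} G\"urses and Karasu reduced a class of integrable KdV type equations with variable coefficients to autonomous form. G\"urses \cite{gur} later suggested that such a reduction always exists. He carried it out for the equation of Serkin, Hasegawa and Belyaeva \cite{serkin},
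\begin{equation}\label{shb}
iQ_t+\frac{D(t)}2Q_{xx}+\sigma R(t)|Q|^2Q-\Big[2\alpha(t)x+\frac{\Omega^2(t)}2x^2\Big]Q=0,
\end{equation}
which has a Lax pair when
\begin{equation}\label{shbc}
-\Omega^2D=(\ln D)_{tt}+R\,(1/R)_{tt}-(\ln D)_t(\ln R)_t .
\end{equation}
Kundu \cite{kun09} obtained a similar reduction that includes gain. For cubic equations with coefficients depending on $x$ and $t$, the Painlev\'e test leads again to transforms of the standard NLSE \cite{og,bs}. Al Khawaja \cite{kha} derived integrability conditions for such equations from a $2\times2$ ansatz for the Lax pair. Derivative NLSEs with variable coefficients were treated by transformations in \cite{ms}, and by a prolongation method with low order pairs in \cite{rc}. Lax pairs of all orders were described for the NLSE with constant coefficients by Igonin and Manno \cite{igm}.

We shall determine exactly when the assertion of \cite{gur} holds in the class
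\begin{equation}\label{gen}
iq_t+f(x,t)q_{xx}+A(x,t,|q|^2)q_x+B(x,t,|q|^2)q^2\bar q_x+C(x,t,|q|^2)q=0,
\end{equation}
with no ansatz for the nonlinearity or for the Lax pair. Here $f\neq0$ is real, and $A,B,C$ are complex and regular at $q=0$. All functions are analytic and all statements are local. The class is preserved by
\begin{equation}\label{tr}
q=\Lambda(x,t)\,Q(X,T),\qquad X=X(x,t),\qquad T=T(t).
\end{equation}

A \emph{local function} depends on $x,t,q,\bar q$ and finitely many $x$-derivatives of $q,\bar q$. A \emph{Lax pair} consists of traceless $n\times n$ matrices $U,V$ of local functions, $n\ge2$, regular at $q\equiv0$, such that $\psi_x=U\psi$ and $\psi_t=V\psi$ are compatible by virtue of (\ref{gen}). (A trace would only add a conservation law.) Two pairs are \emph{equivalent} if they are related by a gauge transformation $\psi\to g\psi$ with local $g$. A pair is \emph{irreducible} if no such transformation, on any open set, makes $U$ block triangular. We call (\ref{gen}) \emph{Lax integrable} if on some rectangle of the $(x,t)$ plane it has infinitely many inequivalent irreducible pairs of the same size. This is what a nonremovable spectral parameter provides, whether the problem is isospectral or not. The property is preserved by (\ref{tr}).

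\medskip\noindent\textbf{Theorem 1.} \emph{Eq.~(\ref{gen}) is Lax integrable if and only if a transformation (\ref{tr}) takes it locally into one of the equations}
\begin{gather}
iq_t+q_{xx}+\sigma|q|^2q+2i\nu(|q|^2)_xq+\nu^2|q|^4q=0,\tag{I}\\
iq_t+q_{xx}+i(|q|^2q)_x+2i\nu(|q|^2)_xq+\nu(\nu+\tfrac12)|q|^4q=0,\tag{II}\\
iq_t+q_{xx}+i\Big(\frac{\sigma|q|^2+\beta(t)}{x}\,q\Big)_x=0,\tag{III}\\
iq_t+q_{xx}+\Big(2i\Theta_x+\Theta^2-\frac3{4x^2}\Big)q=0,\quad \Theta=\sigma|q|^2+\frac\nu x,\quad \nu\ne0.\tag{IV}
\end{gather}
\emph{Here $\sigma=\pm1$, $\nu$ is a real constant and $\beta(t)$ is an arbitrary real function. An equation that is not Lax integrable has at most two inequivalent irreducible $2\times2$ pairs.}

\medskip\noindent\textbf{Theorem 2.} \emph{The generalized symmetries of (III) and of (IV) are point symmetries and form an algebra of dimension at most four. Neither equation can be made autonomous by a point transformation whose new independent variables are functions of $x$ and $t$. If $\beta$ is not constant, the only symmetry of (III) is the phase rotation. In that case no invertible local transformation, even one involving derivatives, takes (III) into an autonomous evolution system.}

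\medskip
In particular, if $A$ does not depend on $|q|^2$ and $B=0$, then (\ref{gen}) is Lax integrable if and only if it can be transformed into the cubic NLSE. This gives the converse of the result of \cite{gur}, for arbitrary nonlinearities and complex potentials. When derivative nonlinearities are allowed, the assertion of \cite{gur} fails for Lax integrable equations, and (III), (IV) are all the exceptions. They have no higher symmetries, so they do not contradict it if integrability is defined by such symmetries.

Eqs.~(I) and (II) are due to Kundu \cite{kun84}, and (II) with $\nu=0$ is the Kaup--Newell equation \cite{kn}. Lax pairs with a variable spectral parameter are also well known \cite{lb,bzm}. In the variables $x^2/4$ and $q/x$, (III) is a nonisospectral flow of the Kaup--Newell hierarchy, so we do not claim it as a new equation. We have not found (IV) in the literature. It is related, by a nonlocal change of phase, to a nonlocal inhomogeneous NLSE of the type studied in \cite{lb}. Our contribution is the completeness of the list and the proof of inequivalence.

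We shall first reduce an arbitrary Lax pair to a system for two scalar functions. For this we use the method of Estabrook and Wahlquist \cite{ew}, and the idea of \cite{igm} that higher order terms contribute only central elements. We then solve the scalar system, and finally compute the symmetries of (III) and (IV).

\section{Reduction of the Order}

By choosing $X$, $T$ and then $\Lambda$ in (\ref{tr}), we may assume that $f=1$ and $A(x,t,0)=0$. Let $h=C(x,t,0)$, $u=q$, $v=\bar q$, $\rho=uv$, $u_k=\partial_x^ku$ and $\partial_\tau=-i\partial_t$. Then
\begin{equation}\label{sys}
u_\tau=u_2+Au_1+Bu^2v_1+Cu,\qquad -v_\tau=v_2+\bar Av_1+\bar Bv^2u_1+\bar Cv .
\end{equation}
By analyticity the $u_k$ and $v_k$ may be treated as independent variables. Bars, and the words real and imaginary, refer to real $\rho$. After $V$ is replaced by $-iV$, the compatibility condition is
\begin{equation}\label{zc}
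D_\tau U-D_xV+[U,V]=0,
\end{equation}
where $D_x,D_\tau$ are total derivatives. Let the pair be irreducible. Then for a traceless local matrix $Y$ and a local scalar $s$,
\begin{equation}\label{Y}
D_xY=[U,Y]+sY\quad\text{implies}\quad Y=0 .
\end{equation}
Indeed, $D_x\operatorname{tr}Y^j=js\operatorname{tr}Y^j$ for all $j$. On an open set where the eigenvalues and eigenspaces of $Y$ are analytic, each eigenvalue therefore satisfies $D_xy=sy$, and its eigenspace is invariant under $D_x-U$. If $Y\ne0$, this eigenspace is proper and reduces $U$.

Let $U$ have order at most $k$. The terms of order $k+2$ and higher in (\ref{zc}) give
\[
V=U_{u_k}u_{k+1}-U_{v_k}v_{k+1}+W,
\]
with $W$ of order at most $k$. The terms quadratic in $u_{k+1},v_{k+1}$ give $U_{u_ku_k}=U_{v_kv_k}=0$, so that
\[
U=U_0+u_kE+v_kF+u_kv_kH
\]
with coefficients of lower order. The terms linear in $u_{k+1},v_{k+1}$ give
\begin{equation}\label{W}
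\begin{aligned}
W_{u_k}&=AU_{u_k}-\bar Bv^2U_{v_k}+U_{u_{k-1}}-\hat DU_{u_k}+[U,U_{u_k}],\\
W_{v_k}&=Bu^2U_{u_k}-\bar AU_{v_k}-U_{v_{k-1}}+\hat DU_{v_k}-[U,U_{v_k}].
\end{aligned}
\end{equation}
Here $\hat D$ is $D_x$ without the terms containing $u_{k+1},v_{k+1}$. Derivatives with respect to variables of negative index are zero.

Suppose $k\ge1$. Cross differentiation of (\ref{W}) gives
\[
D_xH=[U,H]+\tfrac12(A+\bar A)H,
\]
so $H=0$ by (\ref{Y}). Write $a=u_{k-1}$, $b=v_{k-1}$, $a_1=u_k$, $b_1=v_k$, and so on. A gauge matrix of order $k-1$ with $g_a=-gE$ removes $E$, and we have $U=U_0+b_1F$. Put $V=b_\tau F+\tilde W$, where $\tilde W$ has order at most $k$. Then (\ref{zc}) becomes
\[
D_\tau U_0+b_1D_\tau F-b_\tau D_xF+b_\tau[U_0,F]-D_x\tilde W+[U,\tilde W]=0 .
\]
For a function $Z$ of order $k-1$ let $Z'=D_xZ-a_1Z_a-b_1Z_b$. The coefficients of $a_2$ and $b_2$ give
\[
\tilde W=a_1b_1F_a+a_1U_{0a}+b_1P+W_0,\qquad P=F'-U_{0b}-[U_0,F],
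\]
with $W_0$ of order $k-1$. The coefficients of $a_1^2b_1$, $a_1b_1^2$ and $a_1b_1$ are then
\begin{gather*}
F_{aa}=0,\qquad F_{ab}=[F,F_a],\\
(A+\bar A)F_a+F_{u_{k-2}}-(F_a)'-U_{0ab}-P_a+[U_0,F_a]+[F,U_{0a}]=0 .
\end{gather*}
Since $(F')_a=(F_a)'+F_{u_{k-2}}$, the last equation reads
\[
(F_a)'=[U_0,F_a]+\tfrac12(A+\bar A)F_a .
\]
The three equations together say that $Y=F_a$ satisfies the equation in (\ref{Y}). Hence $F_a=0$. A gauge matrix with $g_a=0$ and $g_b=-gF$ now removes $F$ and lowers the order. These gauge matrices solve linear ordinary differential equations. They can be taken unimodular and regular at $q\equiv0$. By induction we may assume $k=0$.

Since $q=0$ is a solution, a further gauge matrix $g(x,t)$ makes $U=V=0$ at $q\equiv0$. Thus
\[
U=uE+vF+\rho H,
\]
where $E,F,H$ depend on $x,t$. With $K=[E,F]$, Eqs.~(\ref{W}) become
\begin{align*}
W_u&=AE-E_x+v\big((A-\rho\bar B)H-H_x-K\big)-v^2(\bar BF+[H,F]),\\
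W_v&=F_x-\bar AF+u\big((\rho B-\bar A)H+H_x-K\big)+u^2(BE+[H,E]).
\end{align*}
They show that $W=uP_+(\rho)+vP_-(\rho)+P_0(\rho)$, and they give two equations for each of $P_\pm,P_0$. Define
\[
N=A-\rho B,\quad \mu=N_\rho-B,\quad M=N-\tfrac12\mu\rho,\quad \eta=\int_0^\rho(A-\rho\bar B)\,d\rho .
\]
The equations for $P_\pm,P_0$ are equivalent to
\begin{gather}
2[H,E]=\mu E,\quad 2[H,F]=\bar\mu F,\quad H_x=0,\quad (N+\bar N)H=0,\label{H}\\
W=u(ME-E_x)-v(\bar MF-F_x)+\eta H-\rho K .\nonumber
\end{gather}
What remains of (\ref{zc}) is
\begin{equation}\label{rem}
U_\tau+uCU_u-v\bar CU_v-W_x+[U,W]=0 .
\end{equation}
Its Taylor coefficients of $u$, $v$, $u^2$, $v^2$ and $uv$ are
\begin{gather}
E_\tau+E_{xx}+hE=0,\qquad F_\tau-F_{xx}-\bar hF=0,\label{lin}\\
[E,E_x]=[F,F_x]=0,\qquad H_\tau+(h-\bar h)H+2K_x=0.\label{quad}
\end{gather}

\section{Reduction to Scalar Equations}

Let $\cE$ and $\cF$ be the linear spans of the values of $E$ and $F$. By (\ref{lin}) and analyticity, $\cE$ is spanned by the $x$-derivatives $E^{(j)}$ at any one point, and likewise $\cF$.

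Both spaces are abelian. Suppose that $[E^{(j)},E^{(l)}]\equiv0$ for $j+l<r$, which is true for $r=2$. Differentiating in $x$ gives $[E^{(r-l)},E^{(l)}]=(-1)^l[E^{(r)},E]$. Differentiating $[E^{(r-2)},E]=0$ in $\tau$ then gives $2[E^{(r)},E]=0$. This completes the induction, and the same argument applies to $F$.

The Lie algebra $\fg$ generated by the values of $E,F,H$ is traceless and acts irreducibly, so it is semisimple. By (\ref{H}), the subalgebra generated by $\cE$ and $\cF$ is an ideal. By (\ref{quad}), the values of $H$ are proportional modulo this ideal, so the quotient is abelian. Hence $\cE$ and $\cF$ generate $\fg$. All our equations survive projection on a simple ideal, and we assume for the moment that $\fg$ is simple. Then $\cE\neq0$ and $\cF\ne0$.

By (\ref{H}), $\mu$ is an eigenvalue of $2\ad H(t)$, so $\mu=\mu(t)$. Therefore $2\ad H$ acts as $\mu$ on $\cE$ and as $\bar\mu$ on $\cF$. Its eigenvalues on $\fg$ are of the form $j\mu+l\bar\mu$ with $j,l\ge0$ and $j+l\ge1$, and its trace is zero. Hence $\mu$ is imaginary. If $\mu\equiv0$, then $H=0$. Otherwise (\ref{H}) shows that $N$ is imaginary, and then so are $B$, $A$ and $\eta$. In both cases the rest of (\ref{rem}) takes the form
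\begin{gather}
\rho[K,E]=NE_x-GE,\qquad \rho[K,F]=\bar GF-\bar NF_x,\label{K1}\\
H_\tau+(C-\bar C-\eta_x/\rho)H+2K_x=(N+\bar N)K,\label{K2}
\end{gather}
where
\[
G=C-h-M_x+\tfrac12\mu(\rho M-\eta).
\]

We now prove that $\fg=sl_2$. Say that an element \emph{acts by scalars} if its adjoint action on each of $\cE$ and $\cF$ is a multiple of the identity. By (\ref{quad}), $K_x$ acts by scalars. Let $N_1,G_1$ be the coefficients of $\rho$ in $N,G$. Then
\[
[K,E]=N_1E_x-G_1E,\qquad [K,F]=\bar G_1F-\bar N_1F_x .
\]
If $N_1\equiv0$, then $K$ itself acts by scalars. Indeed, at fixed $t$ every $E(x,t)$ is then an eigenvector of $\ad K(x_0,t)$, and the eigenvalue is continuous in $x$, hence constant. The same holds for $F$. There are three cases.

(a) $N_1\not\equiv0$. Put $L=K$.

(b) $N_1\equiv0$ and $G_1\not\equiv0$. From $0=[K,K]=(\bar G_1-G_1)K$ we see that $c=-G_1$ is real. So $K$ acts as $c$ on $\cE$ and as $-c$ on $\cF$. Put $L=[E_x,F]$. The Jacobi identity gives
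\[
[L,E]=cE_x,\qquad [L,F]=cF_x-c_xF,\qquad [L,K]=0 .
\]
By (\ref{lin}), $2L_x=K_{xx}-K_\tau+(\bar h-h)K$, so $L_x$ acts by scalars.

(c) $N_1\equiv G_1\equiv0$. This case is impossible. Here $K$ is central, so $K\equiv0$. Let $r\ge1$ be least such that $Z=[E^{(r)},F]\not\equiv0$. It exists because $\fg$ is not abelian. Then $[E^{(j)},F^{(l)}]$ vanishes for $j+l<r$ and equals $(-1)^lZ$ for $j+l=r$. Differentiating $[E^{(r-1)},F]=0$ in $\tau$ gives $Z_x=0$. Also $[Z,E]=[K,E^{(r)}]=0$ and $[Z,F]=\pm[K,F^{(r)}]=0$. So $Z$ is central, a contradiction.

In cases (a) and (b) let $\Delta=\ad L$, and fix a point where $N_1\neq0$ or $c\ne0$ respectively. Differentiating the formulas for $[L,E]$ and $[L,F]$ repeatedly in $x$ shows that $\cE$ and $\cF$ are spanned by
\[
E_j=\Delta^jE,\qquad F_j=(-\Delta)^jF,\qquad j\ge0 .
\]
Let $K_j=[E_j,F]$. We claim that $[E_j,F_l]=K_{j+l}$. For $j+l\le1$ this follows from $\Delta K=0$. Assume it for $j+l\le r$, where $r\ge1$, and put $Z=\Delta K_r$. Applying $\Delta$ to $[E_{r-l},F_l]=K_r$ gives
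\[
[E_{r+1-l},F_l]=K_{r+1}-lZ,\qquad 0\le l\le r+1 .
\]
Since $\cE$ and $\cF$ are abelian, $[K_r,E_j]=[K_j,E_r]$ and $[K_r,F]=[K,F_r]$. In case (a) this gives
\[
-Z=[K_r,K]=[E_{r+1},F]-[E,F_{r+1}]=(r+1)Z .
\]
In case (b) we have $K_1=cL$, and
\[
-cZ=[K_r,K_1]=c[E_{r+1},F]-c[E_1,F_r]=crZ .
\]
Thus $Z=0$ in both cases, and the claim follows.

Consequently $\Delta$ annihilates $\mathcal K=[\cE,\cF]$. We obtain $[K_j,E_l]=\Delta^l[K,E_j]\in\cE$, and similarly $[\mathcal K,\cF]\subset\cF$. Hence $\fg=\cE+\mathcal K+\cF$, and $\cE+\mathcal K$ is a subalgebra. Take $e\in\cE$, $e\neq0$, with $\Delta e=se$. The eigenspace is a line, because $\cE$ is cyclic. It is therefore invariant under $\cE+\mathcal K$. So the ideal generated by $e$ is obtained by applying $\ad\cF$ repeatedly to $e$. From $\Delta[e,F_l]=0$ we get $[e,F_l]=s^l[e,F]$. The ideal is thus spanned by $e$, $[e,F]$ and $[[e,F],F]$, the last of which lies in the abelian space $\cF$. Hence $\dim\fg\le3$ and $\fg=sl_2$.

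The spaces $\cE$ and $\cF$ are now lines, invariant under their commutator, so they are opposite root spaces. In a standard basis,
\[
E=\phi\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
F=\chi\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
H=\frac\mu4\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad p=\phi\chi\not\equiv0 .
\]
The function $N$ is imaginary also when $H\equiv0$, by (\ref{quad}) and (\ref{K2}). Eqs.~(\ref{lin}), (\ref{K1}) and (\ref{K2}) become
\begin{equation}\label{S}
\begin{gathered}
\phi_\tau+\phi_{xx}+h\phi=0,\qquad \chi_\tau-\chi_{xx}-\bar h\chi=0,\\
2\rho p=N\phi_x/\phi-G=-N\chi_x/\chi-\bar G,\\
\mu_\tau+(C-\bar C-\eta_x/\rho)\mu+8p_x=0 .
\end{gathered}
\end{equation}
We count only solutions with $p\not\equiv0$, and identify $(\phi,\chi)$ with $(c\phi,\chi/c)$ for constant $c$.

Conversely, if $N$ and $\mu=\mu(t)$ are imaginary, each solution of (\ref{S}) gives the Lax pair
\begin{equation}\label{pair}
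U=\begin{pmatrix}\frac14\mu\rho&\phi u\\ \chi v&-\frac14\mu\rho\end{pmatrix},\quad
V=\begin{pmatrix}V_0&\phi u_1-\phi_xu+M\phi u\\ \chi_xv-\chi v_1+M\chi v&-V_0\end{pmatrix},
\end{equation}
where $V_0=\frac14\mu(vu_1-uv_1+\eta)-p\rho$. These pairs are irreducible and mutually inequivalent. Indeed, an invariant line, or a gauge matrix connecting two of them, satisfies a first order equation in $D_x$ whose coefficients contain no derivatives of $u,v$. Inspection of the highest derivative shows that it depends only on $x,t$. The line would then be invariant under both $E$ and $F$, which is impossible. The gauge matrix must be constant and diagonal.

For an arbitrary irreducible pair, $\fg$ is a sum of copies of $sl_2$, each carrying a solution of (\ref{S}). The space $\mathbb C^n$ is a tensor product of irreducible modules over them. Finitely many solutions of (\ref{S}) thus give only finitely many inequivalent pairs of each size. To prove Theorem 1, it remains to show that three solutions of (\ref{S}) force one of (I)--(IV), and that these equations have infinitely many.

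\section{The Integrable Equations}

Suppose that (\ref{S}) has three solutions. We shrink the rectangle whenever a function that is not identically zero has to be nonzero. For two solutions,
\[
2\rho(p-\tilde p)=N(\phi_x/\phi-\tilde\phi_x/\tilde\phi).
\]
If the last bracket vanished identically, the solutions would coincide. Hence $N$ and $G$ are linear in $\rho$. Write $N=i\kappa(x,t)\rho$, $G=\gamma(x,t)\rho$ and $\mu=im(t)$, with $\kappa,m$ real. Then $\eta=i(\frac32\kappa-m)\rho^2$ and
\begin{equation}\label{coef}
\begin{gathered}
A=i(2\kappa-m)\rho,\qquad B=i(\kappa-m),\\
C=h+(\gamma+i\kappa_x)\rho+\tfrac14m(m-\kappa)\rho^2 .
\end{gathered}
\end{equation}
The last two lines of (\ref{S}) become
\begin{gather}
2p+\gamma=i\kappa\,\phi_x/\phi,\qquad \gamma-\bar\gamma=i\kappa\,p_x/p,\label{s2}\\
m_t-2m\im h+8p_x=0,\qquad m(\gamma-\bar\gamma+\tfrac i2\kappa_x)=0 .\label{s3}
\end{gather}
Put $\phi=\sqrt p\,e^{iS}$, $\chi=\sqrt p\,e^{-iS}$, $w=S_x$ and $J=(\sqrt p)_{xx}/\sqrt p$. The first line of (\ref{S}) gives
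\begin{gather}
p_t=2(pw)_x+2p\im h,\label{m1}\\
w_t=(w^2-\re h-J)_x .\label{m2}
\end{gather}
In each of the following cases the solutions have the form $w=w_0+\lambda(t)y$. The functions $w_0$ and $y$ are real, and they and $J$ are common to all solutions. Different solutions have different $\lambda$.

\emph{Case 1: $\kappa\not\equiv0$.} By (\ref{s2}), different solutions have different $p$. But $p_x/p$ and $p_x$ are both fixed by (\ref{s2}) and (\ref{s3}). Hence $p_x=0$, $J=0$, $\gamma$ is real and $m\kappa_x=0$. We take $y=1/\kappa$, $w_0=-\gamma/\kappa$ and $\lambda=-2p$.

\emph{Case 2: $\kappa\equiv0$.} Now $p=-\gamma/2$ is real and common to all solutions. We take $y=1/p$, and for $w_0$ a real solution of (\ref{m1}).

Substitution in (\ref{m2}) gives
\begin{gather}
\lambda_t=2y_x\lambda^2+c_1\lambda+c_0,\label{ric}\\
c_1=\frac{2(w_0y)_x-y_t}{y},\qquad c_0=\frac{(w_0^2-\re h-J)_x-w_{0t}}{y}.\nonumber
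\end{gather}
The $x$-derivative of the right hand side of (\ref{ric}) is a polynomial in $\lambda$ of degree at most two, with three roots. So $y_x$, $c_1$ and $c_0$ depend only on $t$. In Case 1, Eq.~(\ref{m1}) reads $\lambda_t=2y_x\lambda^2+2(w_{0x}+\im h)\lambda$, and therefore
\begin{equation}\label{c1}
c_0=0,\qquad c_1=2(w_{0x}+\im h).
\end{equation}
In Case 2 we make $c_0=0$ by adding $\lambda_0y$ to $w_0$, where $\lambda_0$ is a real solution of (\ref{ric}). In both cases $w_0$ then solves (\ref{m2}).

The conditions $f=1$ and $A(x,t,0)=0$ are preserved by the transformations used in \cite{gur},
\[
X=b(t)x+X_0(t),\quad T_t=b^2,\quad \Lambda=r(t)e^{i\theta},\quad \theta_x=-X_t/(2b).
\]
At fixed $t$ the forms $U\,dx$ and $N\,dx$ are invariant. Hence $w$ goes to $(w+\theta_x)/b$, and so does $w_0$. The function $y$ goes to $by/r^2$ in Case 1 and to $b^2y/r^2$ in Case 2. The free function of $t$ in $\theta$ removes any function of $t$ from $\re h$.

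First let $y_x\equiv0$. The formula for $c_1$ shows that $w_0$ is linear in $x$, so we can solve $X_t=2w_0X_x$ with $X$ linear in $x$. This makes $w_0=0$. We choose $r$ and the sign of $b$ so that $y=1$ in Case 1 and $y=-2\sigma$ in Case 2. Then $c_1=0$, and $\im h=0$ by (\ref{c1}) or (\ref{m1}). By (\ref{m2}) we can take $\re h=0$. By (\ref{s3}), $m=-2\nu$ is constant. Now (\ref{coef}) gives (II) in Case 1 and (I) in Case 2.

Next let $y_x\not\equiv0$. By a shift of $x$, a reflection if necessary, and a choice of $r$, we get $y=\epsilon x$ with $x>0$ and $\epsilon=\pm1$. The formula for $c_1$ gives $w_0=\frac14c_1x+\omega(t)/x$. We remove the first term by taking $X=bx$ with $b_t=\frac12c_1b$, and choose $r$ again to keep the form of $y$. Then, using (\ref{m2}),
\[
w_0=\frac{\omega}{x},\qquad c_1=0,\qquad \re h=\frac{\omega^2}{x^2}-\omega_t\ln x-J .
\]
In Case 1 we have
\[
\kappa=\frac\epsilon x,\qquad m=0,\qquad \gamma=-\frac{\epsilon\omega}{x^2},\qquad \im h=\frac\omega{x^2}.
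\]
The substitution $q=x^{-i\omega(t)}Q$ gives (III) with $\sigma=\epsilon$ and $\beta=-2\omega$. In Case 2 we have
\[
p=\frac\epsilon x,\qquad \gamma=-\frac{2\epsilon}x,\qquad J=\frac3{4x^2},\qquad \im h=\frac{2\omega}{x^2}.
\]
Eq.~(\ref{s3}) becomes $m_t=4(m\omega+2\epsilon)/x^2$. So $m$ and $\omega$ are nonzero constants with $m\omega=-2\epsilon$. The equation has the form (IV) with $\Theta=-\frac12m\rho-\omega/x$, and a constant rescaling of $q$ gives (IV) itself.

Conversely, let $\im z>0$ and $\lambda=1/(2(z-t))$. The four equations have the Lax pairs (\ref{pair}) with $\chi=p/\phi$ and the following data:
\[
\begin{array}{llll}
\text{(I)}&\mu=-2i\nu,&p=-\sigma/2,&\phi=e^{i(zx+z^2t)},\\[2pt]
\text{(II)}&\mu=-2i\nu,&p=-z/2,&\phi=e^{i(zx+z^2t)},\\[2pt]
\text{(III)}&\mu=0,&p=-\sigma\lambda/2,&\phi=\exp\big(\tfrac i2\lambda x^2+\int(1-i\beta)\lambda\,dt\big),\\[2pt]
\text{(IV)}&\mu=-2i\sigma,&p=-\sigma\nu/x,&\phi=x^{-1/2-i\nu}(z-t)^{i\nu}e^{i\lambda x^2/2}.
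\end{array}
\]
For (I), (II) and (IV) these are solutions of (\ref{S}). Eq.~(III) is written with $A(x,t,0)\neq0$, and there we take $M=i(\sigma\rho+\beta)/x$. Then (\ref{zc}) reduces to
\[
p_x=0,\quad \phi_\tau+\phi_{xx}-M\phi_x+2p\rho\phi=0,\quad \chi_\tau-\chi_{xx}-M\chi_x-2p\rho\chi=0,
\]
which the listed functions satisfy. Different $z$ give inequivalent irreducible pairs, by the argument following (\ref{pair}). This proves Theorem 1.

The property $A_\rho=B=0$ is invariant under (\ref{tr}). Among the normal forms only (I) with $\nu=0$ has it, which proves the statement made after Theorem 2. Explicitly, for $iq_t+q_{xx}+C(x,t,|q|^2)q=0$ we have $\kappa=m=0$ and $p_x=0$. By (\ref{m1})--(\ref{ric}), this equation is Lax integrable exactly when $C=\gamma(t)|q|^2+h$, with $\gamma\ne0$ real and
\[
(\im h)_x=0,\qquad (\re h)_{xx}=2j^2-j_t,\qquad j=\frac{\gamma_t}{2\gamma}-\im h .
\]
For (\ref{shb}), with the new time $\frac12\int D\,dt$, this is (\ref{shbc}). Hence (\ref{shbc}) is necessary for Lax integrability, whatever the size and the order of the pair.

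\section{Symmetries of the Exceptional Equations}

Eqs.~(III) and (IV) have the form (\ref{sys}) with $A=A_0+A_1\rho$, where
\[
\begin{array}{llll}
\text{(III)}&A_0=\dfrac{i\beta}x,&A_1=2B=\dfrac{2i\sigma}x,&C=-\dfrac{i(\sigma\rho+\beta)}{x^2},\\[10pt]
\text{(IV)}&A_0=0,&A_1=B=2i\sigma,&C=\rho^2+\dfrac{2\sigma\nu\rho}x+\dfrac{\nu^2-2i\nu-\frac34}{x^2}.
\end{array}
\]
Let $\sim$ denote equality modulo total $x$-derivatives. For both equations,
\[
D_\tau\rho=D_x(vu_1-uv_1)+(A+\rho B)D_x\rho+(C-\bar C)\rho .
\]
For (III) this gives $D_\tau A\sim2i\sigma(vu_1-uv_1)/x^2$ plus a function of $x,t,\rho$. For (IV) it gives $D_\tau A\sim8\sigma\nu\rho/x^2$. In neither case is $D_\tau A$ a total derivative.

Let $u_s=g$, $v_s=\bar g$ be a generalized symmetry. Let $n$ be its order if this exceeds two, and $n=2$ otherwise. Denote by $\ell=\ell_nD_x^n+\ell_{n-1}D_x^{n-1}+\dots$ the linearization of $(g,\bar g)$, and by
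\[
\Phi=\begin{pmatrix}1&0\\0&-1\end{pmatrix}D_x^2+\begin{pmatrix}A&Bu^2\\-\bar Bv^2&-\bar A\end{pmatrix}D_x+\dots
\]
that of (\ref{sys}). Linearizing the symmetry condition gives
\begin{equation}\label{fs}
D_\tau\ell-[\Phi,\ell]=D_s\Phi ,
\end{equation}
where the right hand side has order at most one. The coefficients of $D_x^{n+2}$ and $D_x^{n+1}$, and the diagonal coefficient of $D_x^n$, give $\ell_n=\operatorname{diag}(c,\bar c)$ with $c=c(t)$, and
\[
(\ell_{n-1})_{12}=\tfrac12(c-\bar c)Bu^2,\qquad (\ell_{n-1})_{11}=r_1=\tfrac n2cA+\xi,
\]
where $\xi=\frac12c_\tau x+\xi_0(t)$.

As in \cite{msy}, we conjugate $D_\tau-\Phi$ to diagonal form by a formal series $1+T_1D_x^{-1}+\dots$ with off-diagonal local $T_j$. The $T_j$ are found recursively, because commutation with $\operatorname{diag}(1,-1)$ is invertible on off-diagonal matrices. The upper left entries of $\Phi$, $\ell$ and $D_s\Phi$ become
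\[
D_x^2+AD_x+\dots,\qquad cD_x^n+r_1D_x^{n-1}+\dots,\qquad (D_sA)D_x+\dots .
\]
The coefficient of $D_x^{n-1}$ in the same entry of (\ref{fs}) then gives
\[
D_\tau r_1-AD_xr_1+(n-1)r_1D_xA\sim\delta_{n2}D_sA .
\]
Inserting $r_1$, we obtain
\begin{equation}\label{obs}
\tfrac n2\,c\,D_\tau A\sim\delta_{n2}D_sA .
\end{equation}
If $n>2$ then $c\not\equiv0$, and (\ref{obs}) is impossible. Hence $n=2$.

Now $cD_\tau A-D_sA$ equals $-(c+\bar c)A_1uv_2$ plus terms at most linear in $u_1,v_1$. Its variational derivative vanishes only if $c=ia(t)$ with $a$ real. Therefore
\[
g=au_t+\xi u_1+g_0(x,t,u,v),\qquad \xi=\tfrac12a_tx+\xi_0(t).
\]
Eq.~(\ref{obs}) now says that $A_1(\xi vu_1+\bar\xi uv_1)$ is equivalent to a function of order zero. So $\xi$ is real, and $g$ is a point symmetry.

In the symmetry condition, the coefficients of $v_2$ and $u_1^2$ show that $g_0=\zeta(x,t)u+\zeta_0(x,t)$. The coefficient of $v_1$ gives $\zeta_0=0$ and the first equation below. The coefficient of $u_1$ at $\rho=0$ gives the second, and the terms without derivatives give the third:
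\begin{gather}
(\xi B)_x=(\zeta+\bar\zeta)B,\qquad 2\zeta_x=-i\xi_t+(\xi A_0)_x+aA_{0t},\label{d1}\\
a_tC+aC_t+\xi C_x+\zeta_\tau-\zeta_{xx}-A\zeta_x-\rho B\bar\zeta_x-\rho C_\rho(\zeta+\bar\zeta)=0.\label{d2}
\end{gather}
By the second equation, $\re\zeta$ does not depend on $x$. Put $\theta=\im\zeta$.

For (III), the first equation reads $2\re\zeta=-\xi_0/x$. Hence $\xi_0=0$ and $\zeta=i\theta$. The second becomes $2\theta_x=-\frac12a_{tt}x+a\beta_t/x$. The coefficient of $\rho$ in (\ref{d2}) gives $\theta_x=0$, so that
\[
a_{tt}=0,\qquad a\beta_t=0 .
\]
The rest of (\ref{d2}) shows that $\theta$ is constant.

For (IV), Eqs.~(\ref{d1}) give $\zeta=\frac12\xi_x+i\theta$ and $2\theta_x=-\xi_t$. The coefficient of $\rho$ in (\ref{d2}) gives $(\xi/x)_x=0$, so again $\xi_0=0$. The $\rho$-independent part gives $\theta_t=0$. Hence $a_{ttt}=0$ and $\theta=-\frac18a_{tt}x^2+\mathrm{const}$.

In both cases the symmetry algebra has dimension at most four. It follows that no invertible local transformation relates (III) or (IV) to the NLSE, or to any other equation with infinitely many independent local symmetries.

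Each symmetry projects on the $(x,t)$ plane to a field $a\partial_t+\frac12a_tx\partial_x$. Two such fields commute only if $a\tilde a_t=\tilde aa_t$, that is, only if they are proportional. If the equation became autonomous in coordinates $X(x,t)$, $T(x,t)$, then $\partial_X$ and $\partial_T$ would be two commuting independent fields of this form. This is impossible.

Finally, if $\beta$ is not constant then $a=0$, and the symmetries of (III) are the real multiples of $iq$. An invertible local transformation induces an isomorphism of the algebras of generalized symmetries. But an autonomous evolution system for $Q(X,T)$ has at least two independent symmetries. They are $Q_X$ and $Q_T$, unless $Q_T$ is a constant multiple of $Q_X$, and in that case every function of $Q$ is a symmetry. This proves Theorem 2.

\begin{thebibliography}{99}
\bibitem{gk} M. G\"urses and A. Karasu, J. Math. Phys. \textbf{36}, 3485 (1995).
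\bibitem{gur} M. G\"urses, \emph{Integrable nonautonomous nonlinear Schr\"odinger equations}, arXiv:0704.2435.
\bibitem{serkin} V. N. Serkin, A. Hasegawa and T. L. Belyaeva, Phys. Rev. Lett. \textbf{98}, 074102 (2007).
\bibitem{kun09} A. Kundu, \emph{Integrable inhomogeneous NLS equations are equivalent to the standard NLS}, arXiv:0809.1924.
\bibitem{og} C. \"Ozemir and F. G\"ung\"or, \emph{On integrability of variable coefficient nonlinear Schr\"odinger equations}, arXiv:1004.0852.
\bibitem{bs} T. Brugarino and M. Sciacca, J. Math. Phys. \textbf{51}, 093503 (2010).
\bibitem{kha} U. Al Khawaja, \emph{A comparative analysis of Painlev\'e, Lax pair, and similarity transformation methods in obtaining the integrability conditions of nonlinear Schr\"odinger equations}, arXiv:1004.3001.
\bibitem{ms} A. Mahalov and S. K. Suslov, \emph{Wave packets and coherent structures for nonlinear Schr\"odinger equations in variable nonuniform media}, arXiv:1207.1911.
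\bibitem{rc} M. Russo and S. R. Choudhury, \emph{Integrable spatiotemporally varying NLS, PT-symmetric NLS, and DNLS equations: generalized Lax pairs and Lie algebras}, arXiv:1410.0645.
\bibitem{igm} S. Igonin and G. Manno, \emph{On Lie algebras responsible for zero-curvature representations of multicomponent (1+1)-dimensional evolution PDEs}, arXiv:1703.07217.
\bibitem{kun84} A. Kundu, J. Math. Phys. \textbf{25}, 3433 (1984).
\bibitem{kn} D. J. Kaup and A. C. Newell, J. Math. Phys. \textbf{19}, 798 (1978).
\bibitem{lb} M. Lakshmanan and R. K. Bullough, Phys. Lett. A \textbf{80}, 287 (1980).
\bibitem{bzm} S. P. Burtsev, V. E. Zakharov and A. V. Mikhailov, Theor. Math. Phys. \textbf{70}, 227 (1987).
\bibitem{ew} F. B. Estabrook and H. D. Wahlquist, J. Math. Phys. \textbf{17}, 1293 (1976).
\bibitem{msy} A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, Russian Math. Surveys \textbf{42}:4, 1 (1987).
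\end{thebibliography}

\end{document}
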